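\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Slicing the hypercube with unate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A boolean function is unate if it becomes monotone after some of its variables are negated. We prove that the least number of unate functions that slice every edge of the $n$-dimensional cube lies between $n^{2/3}$ and $4n^{0.862}$, improving bounds of order $\sqrt n$ and $n$. Consequently the hyperplane slicing conjecture, and even the nearly linear bounds recently proved towards it, become false when halfspaces are replaced by unate functions. In fact parity is the XOR of $O(n^{0.862})$ unate functions, although $n$ functions are needed if they are all monotone or all linear threshold functions.
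\end{abstract}

\section{Introduction}

Let $Q^n$ be the cube graph on $\{-1,1\}^n$. A function $f:\{-1,1\}^n\to\{-1,1\}$ is {\it unate} with {\it orientation} $s\in\{-1,1\}^n$ if changing a coordinate $x_i$ from $-s_i$ to $s_i$ never decreases $f$. We say that $f$ {\it slices} the edge $xy$ if $f(x)\ne f(y)$. Let $U(n)$ be the least number of unate functions that together slice all edges of $Q^n$. Let $P(n)$ be the least number of unate functions whose product is the parity function $\chi_n(x)=x_1x_2\cdots x_n$. Since $\chi_n$ changes along every edge, $U(n)\le P(n)$.

The $n$ coordinate functions show that $P(n)\le n$. On the other hand, a unate function slices only an $O(1/\sqrt n)$ fraction of the edges, so $U(n)=\Omega(\sqrt n)$. This is the bound that O'Neil \cite{oneil} obtained for hyperplanes in 1971. We are not aware of an earlier improvement to the order of either estimate. Our main result improves both by a power of $n$.

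\begin{theorem}\label{thm_main}
For every integer $n\ge1$,
$$n^{2/3}\le U(n)\le P(n)\le 4\,n^{\log_5 4},$$
where $\log_5 4=0.8613\ldots$.
\end{theorem}

The motivation is the edge slicing problem, surveyed by Saks \cite{saks}. A hyperplane slices an edge if the two endpoints lie strictly on opposite sides of it. Let $S(n)$ be the least number of hyperplanes that slice all edges of $Q^n$. Every linear threshold function $\sgn(\langle a,x\rangle-b)$ is unate, with orientation given by the signs of $a$, and hence $U(n)\le S(n)$. Paterson found five hyperplanes that slice $Q^6$ (see \cite{saks}), and Soiffer et al.\ \cite{soiffer} recently found eight that slice $Q^{10}$. Thus $S(n)\le(4/5+o(1))n$. It is believed that only a constant factor can be saved (see \cite{sauermann-xu}).

\begin{conjecture}\label{conj} (Slicing Conjecture)
There is a constant $c>0$ such that $S(n)\ge cn$ for all $n$.
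\end{conjecture}

O'Neil's bound stood for fifty years, until Yehuda and Yehudayoff \cite{yy} improved its exponent. Klein \cite{klein} then proved $S(n)=\Omega(n^{2/3}/\log^{4/3}n)$, and Sauermann and Xu \cite{sauermann-xu} raised the exponent to $13/19$. Very recently Xie \cite{xie} showed that $S(n)\ge n^{1-o(1)}$, and Wang and Zhang obtained $S(n)=\Omega(n/\log n)$ (see the account in \cite{random}). Conjecture \ref{conj} remains open, and we do not settle it here.

Several of the basic arguments in this area use only that a halfspace is unate. O'Neil's bound is one example, and the estimates for oriented monotone functions in \cite{yy} are another. A third is the fact that $n$ hyperplanes are needed when all their coefficients are nonnegative \cite{ahlswede-zhang,gotsman-linial}: a monotone function slices at most one edge of a maximal chain. It is therefore natural to ask whether unateness alone forces a linear bound. Theorem \ref{thm_main} answers this in the negative. Together with \cite{xie}, it gives
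$$S(n)\ge n^{0.138}\,U(n)$$
for all large $n$, so no argument that uses only unateness can come close to Conjecture \ref{conj}. At the same time, unateness by itself already yields Klein's bound, with no logarithmic loss.

Slicing is closely tied to depth-two circuits for parity. If $\chi_n$ is determined by the values of $f_1,\dots,f_k$, then every edge is sliced by some $f_j$. Theorem \ref{thm_main} thus has the following consequence.

\begin{theorem}\label{thm_circuit}
Suppose $\chi_n=G(f_1,\dots,f_k)$, where $G$ is arbitrary and each $f_j$ is unate. Then $k\ge n^{2/3}$. There is such a representation with $k\le4n^{\log_54}$ in which $G$ is the product of its inputs.
\end{theorem}

The second statement has no analogue for the two most familiar kinds of unate functions. A product of monotone functions that equals $\chi_n$ has at least $n$ factors, by the chain argument above. The same holds for linear threshold functions. Indeed, suppose $\chi_n=\prod_{j\le k}\sgn\ell_j$, where the affine forms $\ell_j$ do not vanish on the cube. Then $\sum_x\chi_n(x)\prod_j\ell_j(x)>0$, so the polynomial $\prod_j\ell_j$ has degree at least $n$.

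Finally, for $s\in\{-1,1\}^n$ write $x\le_s y$ if $s_ix_i\le s_iy_i$ for all $i$. An {\it oriented antichain} is a set of vertices that is an antichain in one of these orders. By Sperner's theorem, $\Omega(\sqrt n)$ oriented antichains are needed to cover the cube. Our lower bound improves this as well.

\begin{theorem}\label{thm_antichain}
If $\{-1,1\}^n$ is a union of $k$ oriented antichains, then $k\ge n^{2/3}$.
\end{theorem}

\section{Proof of the main theorem}

We need three lemmas. The first constructs a random edge that is unlikely to be sliced. We borrow from Klein \cite{klein} the idea of biasing the coordinates along a random combination of $k$ vectors. He uses rescaled pieces of the normal vectors, together with anti-concentration inequalities. We use only the orientations, together with the Margulis--Russo formula \cite{margulis,russo}, which we derive in the form needed.

\begin{lemma}\label{lem_dist}
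Let $s_1,\dots,s_k\in\{-1,1\}^n$ and $\sigma>0$. There is a probability distribution on the edges of $Q^n$ such that, for each $j$, every unate function with orientation $s_j$ slices the random edge with probability at most
$$\frac{\sqrt{k+\sigma^2}}{n}.$$
\end{lemma}

\begin{proof}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $g\in\mathbb R^k$ and $1\le i\le n$, put
$$y_i(g)=\sum_{j=1}^k s_{j,i}\,g_j,\qquad q_i(g)=\Phi\big(y_i(g)/\sigma\big),\qquad r_i(g)=\frac1\sigma\,\varphi\big(y_i(g)/\sigma\big).$$
Let $\mu_g$ be the product measure on $\{-1,1\}^n$ in which $x_i=1$ with probability $q_i(g)$. For an edge $e$, let $i(e)$ be its direction, and let $\mu_g(e)$ be the total measure of its two endpoints. Note that $\mu_g(e)$ is a function of the numbers $q_l$ with $l\neq i(e)$ only.

Now let $g$ be a standard Gaussian vector, and give each edge the weight
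$$w(e)=\mathbb E_g\big[r_{i(e)}(g)\,\mu_g(e)\big].$$
The edges in direction $i$ partition the vertex set, so their weights add up to $\mathbb E_g[r_i(g)]$. Since $y_i(g)$ is a centered normal variable of variance $k$, this expectation is the density at $0$ of a centered normal variable of variance $k+\sigma^2$. Hence
\begin{equation}\label{eq_total}
\sum_e w(e)=\frac{n}{\sqrt{2\pi(k+\sigma^2)}}.
\end{equation}

Let $f$ be unate with orientation $s_j$, and let $E_f$ be the set of edges that it slices. The quantity $p(g)=\mu_g(\{f=1\})$ is a multilinear polynomial in $q_1,\dots,q_n$. On each edge of $E_f$ in direction $i$, the function $f$ equals $1$ exactly at the endpoint with $x_i=s_{j,i}$. Therefore
$$\frac{\partial p}{\partial q_i}=s_{j,i}\sum_{e\in E_f,\ i(e)=i}\mu_g(e).$$
We also have $\partial q_i/\partial g_j=s_{j,i}\,r_i(g)$. The two signs cancel in the chain rule, giving
$$\frac{\partial p}{\partial g_j}=\sum_{e\in E_f}r_{i(e)}(g)\,\mu_g(e)\ge0.$$
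Thus, when the other coordinates of $g$ are fixed, $p$ is a nondecreasing function of $g_j$ with values in $[0,1]$. Since $\varphi\le1/\sqrt{2\pi}$, it follows that
$$\int_{-\infty}^{\infty}\frac{\partial p}{\partial g_j}\,\varphi(g_j)\,dg_j\le\frac1{\sqrt{2\pi}}.$$
Averaging over the other coordinates, we get
\begin{equation}\label{eq_sliced}
\sum_{e\in E_f}w(e)\le\frac1{\sqrt{2\pi}}.
\end{equation}
By \eqref{eq_total} and \eqref{eq_sliced}, the distribution proportional to $w$ has the required property.
\end{proof}

The second lemma uses a freedom that threshold functions lack: the values of a unate function on an antichain can be chosen at will.

\begin{lemma}\label{lem_free}
If $\{-1,1\}^n$ is a union of $k$ oriented antichains, then every function $F:\{-1,1\}^n\to\{-1,1\}$ is a product of $k$ unate functions.
\end{lemma}

\begin{proof}
Let the antichains be $A_1,\dots,A_k$, where $A_j$ is an antichain for $\le_{s_j}$. Passing to subsets, we may assume that they partition the cube. For $x\notin A_j$, set $f_j(x)=1$ if $a\le_{s_j}x$ for some $a\in A_j$, and $f_j(x)=-1$ otherwise.

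We claim that $f_j$ is unate with orientation $s_j$, whatever values it is given on $A_j$. Suppose $f_j(x)=1$ and $x<_{s_j}y$. Whether or not $x$ lies in $A_j$, there is some $a\in A_j$ with $a\le_{s_j}x$, and so $a<_{s_j}y$. Since $A_j$ is an antichain, $y\notin A_j$, and therefore $f_j(y)=1$. This proves the claim.

At a vertex $x\in A_j$, the values $f_l(x)$ with $l\ne j$ have already been defined. We set $f_j(x)=F(x)\prod_{l\ne j}f_l(x)$. Then $f_1\cdots f_k=F$.
\end{proof}

For hyperplanes, placing small configurations side by side on disjoint sets of variables saves a constant factor. Unate functions are also closed under composition on disjoint sets of variables, and this allows the saving to be multiplied.

\begin{lemma}\label{lem_comp}
For all positive integers $m$ and $n$,
$$U(mn)\le U(m)\,U(n)\qquad\text{and}\qquad P(mn)\le P(m)\,P(n).$$
\end{lemma}

\begin{proof}
Write a vertex of $Q^{mn}$ as $x=(x^{(1)},\dots,x^{(m)})$, with each $x^{(l)}\in\{-1,1\}^n$. Given unate functions $g_1,\dots,g_u$ on $Q^m$ and $f_1,\dots,f_v$ on $Q^n$, define the $uv$ functions
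$$h_{a,b}(x)=g_a\big(f_b(x^{(1)}),\dots,f_b(x^{(m)})\big).$$
Suppose $g_a$ has orientation $t$ and $f_b$ has orientation $s$. Changing $x^{(l)}_i$ from $-t_ls_i$ to $t_ls_i$ affects only the $l$-th argument of $g_a$. That argument either stays the same or changes from $-t_l$ to $t_l$, so $h_{a,b}$ does not decrease. Hence $h_{a,b}$ is unate.

Assume that the $g_a$ slice all edges of $Q^m$ and that the $f_b$ slice all edges of $Q^n$. Consider an edge of $Q^{mn}$ whose direction lies in block $l$. For some $b$, the value $f_b(x^{(l)})$ changes along this edge. The vector $(f_b(x^{(1)}),\dots,f_b(x^{(m)}))$ then changes in exactly one coordinate, so it moves along an edge of $Q^m$. Some $g_a$ slices that edge, and $h_{a,b}$ slices the original one. This proves the first inequality.

If instead $\prod_ag_a=\chi_m$ and $\prod_bf_b=\chi_n$, then
$$\prod_{a,b}h_{a,b}(x)=\prod_b\prod_{l=1}^m f_b(x^{(l)})=\prod_{l=1}^m\chi_n(x^{(l)})=\chi_{mn}(x),$$
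which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose $k$ unate functions slice all edges of $Q^n$, and apply Lemma \ref{lem_dist} to their orientations. The random edge is always sliced, so the union bound gives $k\sqrt{k+\sigma^2}\ge n$ for every $\sigma>0$. Letting $\sigma\to0$, we obtain $k^{3/2}\ge n$. Thus $U(n)\ge n^{2/3}$.

For the upper bound we use a cover of $Q^5$ by four hyperplanes, due to Ivanisvili, Klein and Vershynin \cite{ikv}. For $a,b\in\{-1,1\}$, let
$$A_{a,b}=\{x\in\{-1,1\}^5:\ x_1+x_2+x_3+ax_4+2bx_5=0\}.$$
The linear form defining $A_{a,b}$ is strictly increasing in the order $\le_s$ with $s=(1,1,1,a,b)$, so $A_{a,b}$ is an oriented antichain. For any vertex $x$, the sum $x_1+x_2+x_3$ lies in $\{\pm1,\pm3\}$, and $ax_4+2bx_5$ takes all four of these values as $a$ and $b$ vary. Hence the four sets cover $\{-1,1\}^5$, and Lemma \ref{lem_free} gives $P(5)\le4$.

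Since $P(1)=1$, Lemma \ref{lem_comp} now gives $P(5^h)\le4^h$ for every $h\ge0$. Fixing a variable to $1$ preserves unateness and turns $\chi_{n+1}$ into $\chi_n$, so $P$ is nondecreasing. Taking $h=\lceil\log_5n\rceil$, we conclude that
$$P(n)\le4^h\le4\,n^{\log_54}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_antichain}]
Lemma \ref{lem_free} with $F=\chi_n$ shows that $k\ge P(n)$, and $P(n)\ge n^{2/3}$ by Theorem \ref{thm_main}.
\end{proof}

\noindent\textbf{Remark.} For $k\le n$ and small $\sigma$, Lemma \ref{lem_dist} is sharp up to a constant factor. Let $N<2n$ be a power of two with $N\ge n$. Let $s_1,\dots,s_k$ be distinct rows of a Hadamard matrix of order $N$, truncated to their first $n$ entries. Every vertex $x$ satisfies $\sum_j\langle s_j,x\rangle^2\le Nn<2n^2$, so $|\langle s_j,x\rangle|\le2n/\sqrt k$ for at least $k/2$ indices $j$. Put $R=4n/\sqrt k$ and choose each $\tau_j$ uniformly from $[-R,R]$. For each of those indices, $\sgn(\langle s_j,\cdot\rangle-\tau_j)$ slices any given edge at $x$ with probability $1/R$. Therefore, for every distribution on the edges, there are functions with orientations $s_1,\dots,s_k$ whose slicing probabilities add up to at least $k^{3/2}/(8n)$. So a union bound over a distribution chosen from the orientations alone cannot give a lower bound larger than $O(n^{2/3})$.

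\section{Concluding Remarks}

We have shown that the number of unate functions needed to slice the cube is polynomially larger than $\sqrt n$ and polynomially smaller than $n$. We have not determined its order of growth, and we close with some questions.

\begin{itemize}
\item The function $U$ is nondecreasing, so Lemma \ref{lem_comp} gives $U(n)\le U(m)^{\lceil\log_mn\rceil}$ for every $m\ge2$. Hence $U(n)=n^{\alpha+o(1)}$, where
$$\alpha=\inf_{m\ge2}\frac{\log U(m)}{\log m},\qquad \frac23\le\alpha\le\log_54.$$
Is $\alpha=2/3$? A single better configuration in a fixed dimension would lower the upper bound. For example, five unate functions slicing $Q^7$ would give $\alpha<0.828$. Does $P(n)$ have the same exponent?

\item A hyperplane with no zero coefficient meets the cube in an oriented antichain, and covering the cube by such hyperplanes takes at least $n/2$ of them \cite{ikv}. Can the cube be covered by $o(n)$ arbitrary oriented antichains? By Lemma \ref{lem_free}, every boolean function would then be a product of $o(n)$ unate functions.

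\item Applying the construction of Lemma \ref{lem_comp} repeatedly to Paterson's hyperplanes shows that $O(n^{\log_65})$ read-once formulas with linear threshold gates slice all edges of $Q^n$. These formulas have depth $O(\log n)$. Conjecture \ref{conj} asserts that depth one requires $\Omega(n)$ formulas. Is the same true at every fixed depth?
\end{itemize}

\end{document}
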